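\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Park}{\mathrm{Park}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\hk}{\mathrm{hk}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{How far the parking space extends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Berget and Rhoades proved that the parking function representation
  $\Park_n$ of $S_n$ extends to $S_{n+1}$, and asked for the largest
  $r = r(n)$ such that it extends to $S_{n+r}$.  We prove that
  $r(n) \geq 2$ for every $n$ and that
  $r(n) \sim 12 \log n / \log \log n$.  More precisely, we show that
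  $r (\log r - \kappa) = 12 \log n + O(\sqrt{r})$ for an explicit
  constant $\kappa = 1.9475\ldots$, which comes from an extremal problem
  for hook lengths.  For large $n$, we show that the exact value of
  $r(n)$ is decided by the multiplicities of seven irreducible
  representations.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:in}

The subject of this paper is the amount of hidden symmetry in the
$S_n$-module $\Park_n$ spanned by parking functions.  Berget and Rhoades
\cite{BR} discovered that $\Park_n$ is the restriction of an
$S_{n+1}$-module.  They asked for the largest $r$ such that it is the
restriction of an $S_{n+r}$-module, and reported computer evidence that
$r$ always exceeds $1$ \cite[Section~4]{BR}.
Theorem~\ref{maintheorem} will determine this largest $r$
asymptotically, with a second order term, and Theorem~\ref{seven} will
give an exact criterion for large $n$.  In Theorem~\ref{twosteps} we
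will confirm that $r \geq 2$ for all $n$.

Extensions of $\Park_n$ to $S_{n+1}$ by permutation modules were found
by Konvalinka and Tewari \cite{KT} and by Konvalinka, Sulzgruber and
Tewari \cite{KST}.  Reineke, Rhoades and Tewari \cite{RRT} identified the
ungraded Berget--Rhoades module with the permutation module on break
divisors.  Analogues have been studied in type $B$ \cite{ADLM} and for
complete bipartite graphs \cite{Woodruff}.  Each of these papers enlarges
the group by one letter.  To our knowledge, no extension of $\Park_n$ to
$S_{n+2}$ was known for infinitely many $n$.  The closest precedent for a
second step is Whitehouse's extension of the regular representation of
$S_n$ to $S_{n+2}$ \cite{Whitehouse}.

\section{Background and Main Results}
\label{sec:main}

A {\it parking function of size $n$} is a sequence of $n$ positive
integers which, for each $i \leq n$, has at least $i$ entries that are at
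most $i$.  The group $S_n$ permutes the positions, and $\Park_n$ is the
resulting complex permutation module.  An $S_n$-module {\it extends to
$S_{n+r}$} if it is isomorphic to the restriction of an $S_{n+r}$-module
to the standard subgroup $S_n$.

\begin{defn}
Let $r(n)$ be the supremum of the integers $r$ for which $\Park_n$
extends to $S_{n+r}$.
\end{defn}

We follow \cite[Chapter~I]{Macdonald} for symmetric functions.  Let
$\Lambda_N$ be the space of real symmetric functions of degree $N$, with
the Hall inner product.  The Schur functions $s_\lambda$ are orthonormal,
and the bases $\{h_\rho\}$ and $\{m_\rho\}$ are dual.  We call an element
of $\Lambda_N$ {\it integral} if its Schur (equivalently, monomial)
coefficients are integers, and {\it effective} if its Schur coefficients
are nonnegative integers.  The effective elements are the Frobenius
characters of $S_N$-modules.  Restriction from $S_N$ to $S_{N-1}$
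corresponds to the operator $D$ adjoint to multiplication by $h_1$.

The irreducible module $S^\lambda$ has character $\chi^\lambda$ and
dimension $f^\lambda$.  A box $\square$ of $\lambda$ has a content
$c(\square)$ and a hook length $\hk(\square)$.  The {\it depth} of
$\lambda$ is $d(\lambda) := |\lambda| - \lambda_1$.  Logarithms are
natural and implied constants are absolute.  Put
\[
\phi := \frac{1+\sqrt5}{2}, \qquad
\kappa := \frac52 \log 5 - \sqrt5 \log \phi - 1 = 1.9475\ldots,
\]
and $\psi(x) := x(\log x - \kappa)$.

Here is our main result.  All of the proofs are given in
Section~\ref{proofs}.

\begin{theorem}
\label{maintheorem}
As $n \to \infty$, we have
\begin{equation}
r(n) \, (\log r(n) - \kappa) = 12 \log n + O\big(\sqrt{r(n)}\big).
\end{equation}
In particular, $r(n) = (12 + o(1)) \log n / \log \log n$.
\end{theorem}

By the branching rule, extending $\Park_n$ means finding a nonnegative
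integer solution to a linear system with one equation for each partition
of $n$.  It turns out that only seven of these equations matter.

\begin{theorem}
\label{seven}
There is an integer $n_0$ such that the following are equivalent for all
$n \geq n_0$ and all $r \geq 1$.
\begin{enumerate}
\item The module $\Park_n$ extends to $S_{n+r}$.
\item There is an $S_{n+r}$-module whose restriction to $S_n$ contains
$S^\mu$ with the same multiplicity as $\Park_n$ does, for each of the
seven partitions $\mu \vdash n$ with at least $n-3$ rows.
\end{enumerate}
\end{theorem}

The next result has no restriction on $n$.  Given $B \in \Lambda_N$, let
$[B]$ be the symmetric function obtained by replacing every {\it
monomial} coefficient $x$ of $B$ with $\lfloor x + \frac12 \rfloor$.

\begin{theorem}
\label{twosteps}
The module $\Park_n$ extends to $S_{n+2}$ for every $n \geq 1$.  For
$n \geq 8$, the symmetric function
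\begin{equation}
\label{eq:explicit}
\Bigg[ \frac{1}{(n+1)^3} \sum_{\rho \vdash n+2} \,
\prod_i \binom{n+1}{\rho_i} \, m_\rho \Bigg]
\end{equation}
is the Frobenius character of an extension of $\Park_n \otimes \sign$.
\end{theorem}

\begin{example}
\label{ex:three}
The formula also works for $n = 3$, where it gives
\[
m_{311} + 2 m_{221} + 6 m_{2111} + 16 m_{11111}
= s_{311} + s_{221} + s_{2111} + s_{11111}.
\]
Twisting by the sign yields $s_5 + s_{41} + s_{32} + s_{311}$, whose
image under $D^2$ is $5 s_3 + 5 s_{21} + s_{111} = \Frob(\Park_3)$.
\end{example}

The extension of Berget and Rhoades respects the grading of $\Park_n$ by
the sum of the entries.  For $n \geq 3$ no extension to $S_{n+2}$ can do
so.  Indeed, one graded piece is the defining representation of $S_n$,
while an $S_{n+2}$-module of dimension $n$ is a sum of linear characters.

Our extensions are built with a criterion that applies to any module.
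Let $J_r(\lambda)$ be the number of nonzero terms in the expansion of the
Jacobi--Trudi determinant $s_\lambda = \det(h_{\lambda_i - i + j})$ which
have fewer than $r$ factors equal to $h_1$.

\begin{theorem}
\label{criterion}
Let $M$ be an $S_n$-module.  Suppose that $B \in \Lambda_{n+r}$ satisfies
$D^r B = \Frob(M)$ and
$\langle B, s_\lambda \rangle > \frac12 J_r(\lambda) - 1$ for all
$\lambda \vdash n+r$.  Then $[B]$ is the Frobenius character of an
extension of $M$ to $S_{n+r}$.
\end{theorem}

The constants in Theorem~\ref{maintheorem} arise as follows.  The seven
equations of Theorem~\ref{seven} call for an $S_{r+3}$-module of
dimension about $n^6/24$ whose restriction to $S_3$ is very nearly a
multiple of the regular representation.  Such a module needs a
constituent on which a $3$-cycle has nonpositive trace, and we determine
how small this constituent can be.

\begin{theorem}
\label{extremal}
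Let $R$ be sufficiently large and let $\tau \in S_R$ be a $3$-cycle.
\begin{enumerate}
\item If $\nu \vdash R$ and $\chi^\nu(\tau) \leq 0$, then
$\log f^\nu \geq \frac12 \psi(R) - O(\sqrt R)$.
\item There exists $\nu \vdash R$ with $\chi^\nu(\tau) < 0$ and
$\log f^\nu \leq \frac12 \psi(R) + O(\sqrt R)$.
\end{enumerate}
\end{theorem}

The partition in (2) is close to a rectangle whose sides have ratio
$\phi^2$.

\section{Proofs}
\label{proofs}

We start with Theorems~\ref{criterion} and \ref{twosteps}, which display
the method in its simplest form.  That $D$ is easy to describe in the
monomial basis is classical, and goes back to MacMahon's work on
seminvariants \cite{MacMahon}.

\begin{lemma}
\label{rounding}
Let $\lambda \vdash N$ have $\ell$ rows.
\begin{enumerate}
\item The Jacobi--Trudi determinant for $s_\lambda$ has exactly
\[
J(\lambda) := \prod_{i=1}^{\ell} \min(i, \lambda_i + 1)
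\leq 2^{d(\lambda)}
\]
nonzero terms.  Each has the form $\pm h_\rho$ with
$d(\rho) \leq d(\lambda)$.
\item If $B \in \Lambda_N$ and $D^r B$ is integral, then
$D^r [B] = D^r B$ and
\[
| \langle [B] - B, s_\lambda \rangle | \leq \tfrac12 J_r(\lambda)
\leq \tfrac12 J(\lambda).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
A nonzero term corresponds to $w \in S_\ell$ with
$w(i) \geq i - \lambda_i$ for all $i$.  These lower bounds increase with
$i$.  If we choose $w(\ell), w(\ell-1), \dots, w(1)$ in this order, there
are therefore $\min(i, \lambda_i+1)$ choices for $w(i)$.  This number is
$1$ for $i = 1$ and is at most $2^{\lambda_i}$ otherwise.  The first row
contributes a factor $h_j$ with $j \geq \lambda_1$, which proves (1).

The coefficient of $m_\rho$ in $B$ is $\langle B, h_\rho \rangle$.  If
$\rho$ is obtained from $\mu$ by appending $r$ parts equal to $1$, this
coefficient is the integer $\langle D^r B, h_\mu \rangle$, so rounding
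does not alter it.  Hence $D^r[B] = D^r B$.  Every other coefficient
moves by at most $\frac12$, and (2) follows by expanding the determinant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
By Lemma~\ref{rounding}, we have $D^r[B] = \Frob(M)$, and the Schur
coefficients of $[B]$ are integers greater than $-1$.
\end{proof}

From now on we write $q := n+1$ and $N := n+r$.  The dual Cauchy identity
gives two expressions for
\begin{equation}
E_N := \sum_{\lambda \vdash N} s_{\lambda'}(1^q) \, s_\lambda
= \sum_{\rho \vdash N} \, \prod_i \binom{q}{\rho_i} \, m_\rho,
\end{equation}
and the second shows that $D E_N = q E_{N-1}$.  Haiman \cite{Haiman}
proved that $S^\mu$ has multiplicity $s_\mu(1^q)/q$ in $\Park_n$.  Thus
\begin{equation}
Q := \Frob(\Park_n \otimes \sign) = q^{-1} E_n.
\end{equation}
Twisting by the sign does not affect extendability, so our task is to
solve $D^r G = Q$ with $G$ effective.  The function
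\begin{equation}
F := q^{-r-1} E_N
\end{equation}
is a solution with nonnegative {\it rational} Schur coefficients.  By the
hook-content formula, these are
\begin{equation}
\label{eq:hookcontent}
\langle F, s_\lambda \rangle
= \frac{1}{q^{r+1}} \prod_{\square \in \lambda}
\frac{q - c(\square)}{\hk(\square)}
= \frac{1}{q^{r+1}} \cdot \frac{f^\lambda}{N!}
\prod_{\square \in \lambda'} (q + c(\square)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{twosteps}]
Let $r = 2$ and $q \geq 9$, so that $N = q+1$ and \eqref{eq:explicit} is
$[F]$.  By Theorem~\ref{criterion}, it is enough to show that
\begin{equation}
\label{eq:goal}
\langle F, s_\lambda \rangle > \tfrac12 J_2(\lambda) - 1
\end{equation}
for every $\lambda \vdash N$.  Let $\ell$ be the number of rows of
$\lambda$.  If $\ell = 1$, the right side is negative.  If $\ell = 2$,
the right side is at most $0$ and the left side is positive.

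Suppose that $\ell \geq 3$ and that $\lambda$ is not a hook.  For
$N \geq 9$, every partition of $N$ other than $(N)$, $(N-1,1)$ and their
conjugates satisfies $f^\lambda \geq N(N-3)/2$ \cite{Rasala}.  The
partition $\lambda'$ dominates $(\ell, 2, 1^{N-\ell-2})$.  Moving a box
to a higher row increases its content, so the last product in
\eqref{eq:hookcontent} is at least its value
$q \, (q+\ell-1)!/(\ell-1)!$ for that shape.  Therefore
\[
\langle F, s_\lambda \rangle \geq
\beta_\ell := \frac{q-2}{2q^2} \binom{q+\ell-1}{\ell-1}.
\]
Both $\beta_3$ and $\beta_4$ increase with $q$.  We have $\beta_3 > 2$,
which settles the case $\ell = 3$ because then $J(\lambda) \leq 6$.  Let
$\ell \geq 4$.  For $q = 9, 10$, the first four factors of $J(\lambda)$
have product at most $18$, since $\lambda_4 \leq 2$, and $2\beta_4 > 19$.
For $q \geq 11$, this product is at most $24$ and $2 \beta_4 > 27$.  For
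$5 \leq i \leq \ell$ we have
\[
\frac{\beta_i}{\beta_{i-1}} = 1 + \frac{q}{i-1} \geq 1 + \frac{N}{i}
\geq 1 + \lambda_i.
\]
It follows that $2\beta_\ell > J(\lambda)$, which gives \eqref{eq:goal}.

Next let $\lambda = (N-k, 1^k)$ with $2 \leq k \leq q$.  Then
$J(\lambda) = 2^k$ and
\[
\langle F, s_\lambda \rangle = q^{-3} \binom{q}{k} \binom{q+k}{k-1}.
\]
For $k = 2$ this is $(q+2)(q-1)/(2q^2) > \frac12$, while
$J_2(\lambda) = 3$.  For $3 \leq k \leq q-1$, put
$\alpha_k := 2^{1-k} \langle F, s_\lambda \rangle$.  The ratio
$\alpha_{k+1}/\alpha_k = (q-k)(q+k+1)/(2k(k+1))$ decreases with $k$, so
$\alpha_k$ is at least the smaller of
\[
\alpha_3 = \frac{(q^2-4)(q-1)(q+3)}{48 q^2}
\quad \text{and} \quad
\alpha_{q-1} = \frac{1}{2^{q-2} q^2} \binom{2q-1}{q-2}.
\]
Both exceed $1$ at $q = 9$ and increase with $q$, so \eqref{eq:goal}
holds.

For $k = q$, the terms of the determinant are indexed by the compositions
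of $N$, and $J_2(\lambda)$ is the number $\Phi_N$ of compositions with at
most one part equal to $1$.  Let $\gamma_N$ count those with no such
part, so that $\gamma_N = \gamma_{N-1} + \gamma_{N-2}$.  Distinguishing
whether the last part is $1$, $2$, or larger gives
\[
\Phi_{N+1} = \gamma_N + \Phi_{N-1} + (\Phi_N - \gamma_{N-1})
= \Phi_N + \Phi_{N-1} + \gamma_{N-2}.
\]
The sequence $\Phi_1, \Phi_2, \dots$ begins
$1, 1, 3, 4, 8, 13, 23, 39, 67, 114$.  Since
$\Phi_N \geq \Phi_{N-1} + \Phi_{N-2} \geq \Phi_{N-1} + \gamma_{N-2}$, we
have $\Phi_{N+1} \leq 2 \Phi_N$.  On the other hand,
$q^{-3} \binom{2q}{q-1}$ exceeds $60 > \frac12 \Phi_{10}$ at $q = 9$, and
it more than doubles each time $q$ increases by one.  This completes the
proof for $n \geq 8$.

For $n \leq 2$, the module $\Park_n$ is a sum of trivial and sign
representations, and the case $n = 3$ is Example~\ref{ex:three}.  The
cases $n = 5, 6, 7$ were settled by computer in \cite{BR}.  For
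completeness, here are Frobenius characters $G_n$ of extensions of
$\Park_n$ for $4 \leq n \leq 7$:
\begin{align*}
G_4 &= 8 s_6 + 6 s_{411} + 7 s_{33} + s_{321} + s_{222} + s_{1^6}, \\
G_5 &= 28 s_7 + 14 s_{52} + 7 s_{43} + 21 s_{421} + 7 s_{4111}
  + 7 s_{2221} + s_{1^7}, \\
G_6 &= 43 s_8 + 89 s_{62} + 14 s_{53} + 56 s_{521} + 26 s_{5111}
  + 17 s_{44} + 43 s_{431} \\
&\quad + 46 s_{4211} + s_{41111} + 51 s_{332} + 19 s_{22211}
  + s_{1^8}, \\
G_7 &= 327 s_9 + 21 s_{81} + 60 s_{72} + 132 s_{63} + 507 s_{621}
  + 183 s_{531} \\
&\quad + 144 s_{5211} + 408 s_{441} + 72 s_{4311} + 243 s_{4221}
  + 111 s_{42111} \\
&\quad + 348 s_{333} + 24 s_{3321} + 3 s_{33111} + 27 s_{222111}
  + s_{1^9}.
\end{align*}
By the branching rule, the Schur coefficients of $D^2 G_n$, listed from
$(n)$ to $(1^n)$ in lexicographic order, are
\begin{gather*}
(14, 21, 10, 9, 1), \qquad (42, 84, 70, 56, 35, 14, 1), \\
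(132, 330, 378, 300, 168, 336, 120, 70, 84, 20, 1), \\
(429, 1287, 1848, 1485, 1386, 2310, 825, 1134, 882, 1050, 225, 294,
168, 27, 1).
\end{gather*}
These are the numbers $s_\mu(1^q)/q$.
\end{proof}

We turn to Theorem~\ref{extremal}.  For $\nu \vdash R$, put
$\sigma(\nu) := \sum_{\square \in \nu} c(\square)^2$.  The sum of the
squares of the Jucys--Murphy elements of $S_R$ is $\binom{R}{2}$ plus the
sum of all $3$-cycles.  This gives the classical formula
\begin{equation}
\label{eq:threecycle}
\frac{\chi^\nu(\tau)}{f^\nu} =
\frac{3}{R(R-1)(R-2)} \left( \sigma(\nu) - \binom{R}{2} \right).
\end{equation}
We also need the identity \cite[I.1, Example~5]{Macdonald}
\begin{equation}
\label{eq:squares}
\sum_{\square \in \nu} \hk(\square)^2 = R^2 + \sigma(\nu).
\end{equation}

As in \cite{LS, VK}, we view the diagram of $\nu$ as a union of unit
squares and define hook lengths of points.  If $p$ lies in the box
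$\square$, at distances $\xi$ and $\zeta$ from its right and bottom
sides, set $\hk(p) := \hk(\square) - 1 + \xi + \zeta$.  This is the sum
of the distances from $p$ to the boundary of the diagram, going right and
going down.  Let $H(t)$ be the area of the set $\{p : \hk(p) \leq t\}$,
and let $\eta_t$ be the number of boxes of hook length $t$.  Then $H$ is
continuously differentiable, and $H'$ is the piecewise linear
interpolation of the numbers $\eta_t$.

The next lemma says that $H$ crosses the corresponding function for a
rectangle at most once.  A different comparison of hook lengths, in which
rectangles are also extremal, appears in \cite{PPS}.

\begin{lemma}
\label{crossing}
Let $\nu \vdash R$.  For all real $t > 0$ and $0 \leq w \leq H'(t)$ we
have
\begin{equation}
\label{eq:hookineq}
H(t) \geq wt - \tfrac12 w^2 \quad \text{and} \quad
R - H(t) \geq \tfrac12 H'(t)^2.
\end{equation}
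Let $u \geq v > 0$ be real with $uv = R$, and let $Z(t)$ be the area of
the set $\{(x,y) \in [0,u] \times [0,v] : x + y \leq t\}$.  If
$H(t_1) < Z(t_1)$, then $H(t) \leq Z(t)$ for all $t \geq t_1$.
\end{lemma}
\begin{proof}
First let $t$ and $w$ be integers.  Then $H'(t) = \eta_t$, and $H(t)$ is
$\frac12 \eta_t$ plus the number of boxes of hook length less than $t$.
Hook lengths strictly decrease along rows and columns.  So two boxes of
hook length $t$ have coordinates $(i,j)$ and $(i',j')$ with $i < i'$ and
$j > j'$.  Their hooks can meet only at $(i',j)$, and the box $(i,j')$
has hook length greater than $t$.

The hooks of $w$ such boxes therefore contain at least
$w(t-1) - \binom{w}{2}$ boxes of smaller hook length, which gives the
first inequality.  The boxes $(i,j')$ arising from different pairs are
distinct, so $R - H(t) \geq \binom{\eta_t}{2} + \frac12 \eta_t$, which is
the second.  Subdividing each box into $k^2$ boxes replaces $H(t)$ by
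$k^2 H(t/k)$.  Hence \eqref{eq:hookineq} holds for rational $t$ and $w$,
and by continuity in general.

For $t \leq u$ we have $Z(t) = wt - \frac12 w^2$, where
$w = \min(t,v) = Z'(t)$.  By the first inequality, $H(t) < Z(t)$ forces
$H'(t) < Z'(t)$ in this range.  So if $t_1 < u$, the difference $Z - H$
stays positive on $[t_1, u]$.  We may thus assume that $t_1 \geq u$.  On
$[u, u+v]$ the function $\sqrt{2(R-Z(t))} = u+v-t$ has derivative $-1$.
By the second inequality, $\sqrt{2(R-H(t))}$ has derivative at least $-1$
wherever it is positive.  Hence $H \leq Z$ from $t_1$ up to $u+v$, and
beyond that point $Z = R \geq H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extremal}]
Take $u = \phi \sqrt R$ and $v = \sqrt R/\phi$ in Lemma~\ref{crossing}.
Since $u^2 + v^2 = 3R$ and $u + v = \sqrt{5R}$, direct integration over
the rectangle gives
\begin{equation}
\label{eq:rectangle}
\int t^2 \, dZ = \tfrac32 R^2, \qquad
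\int \log t \, dZ = \tfrac12 R \log R + \left( \tfrac{\kappa}{2} - 1 \right) R.
\end{equation}

Suppose that $\chi^\nu(\tau) \leq 0$.  By \eqref{eq:threecycle} and
\eqref{eq:squares},
\[
\int t^2 \, dH = \sum_{\square \in \nu}
\left( \hk(\square)^2 + \tfrac16 \right)
\leq R^2 + \binom{R}{2} + \frac{R}{6} \leq \int t^2 \, dZ.
\]
We now use the standard cut argument of Karlin and Novikoff \cite{KN}.
On $[0,1]$ we have $H(t) = \frac12 \eta_1 t^2 \geq Z(t)$.  By
Lemma~\ref{crossing}, there is $t_0 \geq 1$ such that $H \geq Z$ on
$[0,t_0]$ and $H \leq Z$ on $[t_0, \infty)$.  Integration by parts yields
\begin{align*}
\int \log t \, (dH - dZ) = \int_0^\infty (Z-H) \, \frac{dt}{t}
&\leq \frac{1}{t_0^2} \int_0^\infty (Z-H) \, t \, dt \\
&= \frac{1}{2t_0^2} \int t^2 \, (dH - dZ) \leq 0.
\end{align*}
The average of $\log \hk(p)$ over a box $\square$ is
$\log \hk(\square) + O(\hk(\square)^{-2})$, and $\eta_t \leq \sqrt{2R}$
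by \eqref{eq:hookineq}.  Therefore
\[
\sum_{\square \in \nu} \log \hk(\square) \leq \int \log t \, dZ + O(\sqrt R).
\]
Part (1) follows from \eqref{eq:rectangle}, the hook length formula, and
Stirling's formula.

For (2), let $a := \lfloor \phi \sqrt R \rfloor - 3$, write $R = ab + g$
with $0 \leq g < a$, and take $\nu := (a^b, g)$.  Then
$b = \sqrt R/\phi + O(1)$ and $b > \sqrt R/\phi - 1$, so
$\phi^2 b - a > 3 - \phi^2 > 0$.  For large $R$ it follows that
\[
3ab - a^2 - b^2 = (\phi^2 b - a)(a - \phi^{-2} b) > 1.
\]
The squared contents of the rectangle $(a^b)$ sum to
\[
\binom{ab}{2} - \frac{ab}{3} (3ab - a^2 - b^2 - 1) < \binom{ab}{2}.
\]
Each of the other $g$ boxes has squared content at most
$\max(b^2, (a-b)^2) \leq ab$.  Hence
$\sigma(\nu) < \binom{ab}{2} + gab \leq \binom{R}{2}$, and so
$\chi^\nu(\tau) < 0$.

The hook product of $\nu$ is at least $g!$ times that of $(a^b)$.  By
concavity, the logarithm of the latter is at least
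\[
\int_0^a \!\! \int_0^b \log(x+y) \, dy \, dx
= \tfrac12 ab \log R + \left( \tfrac{\kappa}{2} - 1 \right) R + O(\sqrt R).
\]
Here we rescaled both variables by $\sqrt R$ and used $a = u + O(1)$ and
$b = v + O(1)$.  Also $\log g! \geq \frac12 g \log R - \sqrt R$, because
$x^g/g! \leq e^x$ for $x = \sqrt R$.  Adding these bounds and applying
the hook length formula proves (2).
\end{proof}

To prove Theorems~\ref{maintheorem} and \ref{seven}, we solve
$D^r G = Q$ one depth at a time.  Call an effective $A \in \Lambda_N$ a
{\it $k$-approximation} if
\[
\langle D^r A, s_\mu \rangle = \langle Q, s_\mu \rangle
\quad \text{for all $\mu \vdash n$ with $d(\mu) \leq k$.}
\]
Condition (2) of Theorem~\ref{seven} says that a $3$-approximation
exists.  If $A$ is a $k$-approximation for $r$, then $DA$ is one for
$r-1$.

In Lemmas~\ref{estimates}, \ref{necessary} and \ref{sufficient}, we
assume that $n$ is large and that $1 \leq r \leq \log n$.  For
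$A \in \Lambda_N$ and $j \leq r+9$, the {\it $j$th layer} of $A$ is
\[
A_j := \sum_{\nu \vdash j} \langle A, s_{(N-j, \nu)} \rangle \, s_\nu
\in \Lambda_j.
\]
Layers of elements of $\Lambda_n$ are defined in the same way.  For
$k \leq 9$ and $\pi \vdash k$, a skew shape $(N-j,\nu)/(n-k,\pi)$ is the
disjoint union of $\nu/\pi$ and a row of $r+k-j$ boxes, and these two
pieces share no column.  The branching rule therefore gives
\begin{equation}
\label{eq:layers}
(D^r A)_k = \sum_{i=0}^{r} \binom{r}{i} D^{r-i} A_{r+k-i}.
\end{equation}
In particular, whether an effective $A$ is a $k$-approximation depends
only on $A_0, \dots, A_{r+k}$.  We measure layers by the norm
\[
\| B \| := \sum_\nu | \langle B, s_\nu \rangle | \, f^\nu.
\]
It satisfies $\|DB\| \leq \|B\|$, and it bounds every value of the class
function corresponding to $B$.

\begin{lemma}
\label{estimates}
Let $0 \leq k \leq 9$ and put $\varepsilon := (\log n)^2/n$.
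\begin{enumerate}
\item For $\nu \vdash r+k$ we have
\[
\langle F_{r+k}, s_\nu \rangle = (1 + O(\varepsilon)) \,
\frac{q^{2k}}{(k+1)!} \cdot \frac{f^\nu}{(r+k)!}.
\]
This also holds for $r = 0$, when $F = Q$.
\item If $A$ is a $k$-approximation, or if $A = F$, then
$\|A_j\| \leq q^{2k}$ for all $j \leq r+k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply \eqref{eq:hookcontent} to $\lambda = (n-k, \nu)$.  The first row
contributes
\[
(1 + O(\varepsilon)) \frac{q!}{(k+1)! \, (n-k)!}
= (1 + O(\varepsilon)) \frac{q^{k+1}}{(k+1)!},
\]
and the other rows contribute
$(1 + O(\varepsilon)) \, q^{r+k} f^\nu/(r+k)!$.  This proves (1).

By the Pieri rule, for $d \leq r+9$ and $\nu \vdash j \leq d$ we have
\begin{equation}
\label{eq:pieri}
\langle s_{(N-j,\nu)}, h_{N-d} h_1^d \rangle = \binom{d}{j} f^\nu.
\end{equation}
Take $d = r+k$.  Since $A$ has nonnegative Schur coefficients, and
$h_{n-k} h_1^k$ involves only Schur functions of depth at most $k$,
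\[
\|A_j\| \leq \langle A, h_{n-k} h_1^{r+k} \rangle
= \langle Q, h_{n-k} h_1^k \rangle = q^{k-1} \binom{q}{k+1} \leq q^{2k}.
\qedhere
\]
\end{proof}

In particular, $Q_3$ is close to a multiple of the regular representation
of $S_3$:
\begin{equation}
\label{eq:Qthree}
\left\| Q_3 - \frac{q^6}{144} (s_3 + 2 s_{21} + s_{111}) \right\|
= O(\varepsilon q^6).
\end{equation}
The next two lemmas show that the existence of a $3$-approximation is
governed by the partitions in Theorem~\ref{extremal}.  In both of them
$R := r+3$.

\begin{lemma}
\label{necessary}
If a $3$-approximation exists, then some $\nu \vdash R$ satisfies
$\chi^\nu(\tau) \leq 0$ and $f^\nu \leq q^6$.
\end{lemma}
\begin{proof}
Let $A$ be a $3$-approximation.  It is also a $2$-approximation, so
\eqref{eq:layers} and Lemma~\ref{estimates} give
$\|D^r A_R - Q_3\| \leq 2^r q^4 \leq q^5$.  By \eqref{eq:Qthree}, the
$S_R$-module with Frobenius character $A_R$ has dimension
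$q^6/24 + O(\varepsilon q^6)$, and $\tau$ has trace $O(\varepsilon q^6)$
on it.  If every constituent had $\chi^\nu(\tau) > 0$, then by
\eqref{eq:threecycle} the trace would be at least $3/R^3$ times the
dimension.  This is impossible because $\varepsilon R^3 \to 0$.
\end{proof}

\begin{lemma}
\label{sufficient}
If some $\nu \vdash R$ satisfies $\chi^\nu(\tau) < 0$ and
$f^\nu \leq q^6/(25 R^4)$, then a $3$-approximation exists.
\end{lemma}
\begin{proof}
We have $Q_0 = 1$ and $Q_1 = a h_1$ with $a = O(q^2)$.  By
Lemma~\ref{estimates}, $Q_2 - r a h_2 = b_1 h_2 + b_2 e_2$ for positive
integers $b_1, b_2 = O(q^4)$.  Set
\begin{gather*}
A_0 := 1, \qquad A_1 = \dots = A_r := 0, \\
A_{r+1} := a h_{r+1}, \qquad A_{r+2} := b_1 h_{r+2} + b_2 e_{r+2}.
\end{gather*}
By \eqref{eq:layers}, these layers define a $2$-approximation.  It
remains to find an effective $A_R$ with
\[
D^r A_R = Q_3 - r(b_1 h_3 + b_2 e_3) - \binom{r}{2} a h_3
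=: x s_3 + y s_{21} + z s_{111}.
\]
By \eqref{eq:Qthree}, the integer $y$ is $(1+o(1)) q^6/72$, and the
integers $x$ and $z$ are both $y/2 + O(\varepsilon q^6)$.

Write $D^r(s_\nu + s_{\nu'}) = \alpha (s_3 + s_{111}) + \beta s_{21}$.
Evaluating the character at the identity and at $\tau$, and using
\eqref{eq:threecycle}, we get
\[
\alpha + \beta = f^\nu, \qquad
2\alpha - \beta = 2 \chi^\nu(\tau) \leq -6 f^\nu/R^3.
\]
Hence $0 < \beta \leq f^\nu$ and
$\alpha \leq (\frac12 - 3R^{-3}) \beta$.  Divide with remainder to write
$y = u \beta + v$ with $0 \leq v < \beta$.  Then
\[
\min(x,z) - u \alpha \geq \frac{3y}{R^3} - O(\varepsilon q^6)
= (1 + o(1)) \frac{q^6}{24 R^3} \geq R f^\nu \geq rv.
\]
Since $D^r s_{(R-1,1)} = r s_3 + s_{21}$, we may take
\[
A_R := u (s_\nu + s_{\nu'}) + v s_{(R-1,1)}
+ (x - u\alpha - rv) h_R + (z - u \alpha) e_R. \qedhere
\]
\end{proof}

We are now in a position to show that there are no obstructions beyond
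depth three.

\begin{proof}[Proof of Theorem~\ref{seven}]
Clearly (1) implies (2).  Suppose that $n$ is large and that a
$3$-approximation $A$ exists.  If $r \leq \log n$, then
Lemma~\ref{necessary} and Theorem~\ref{extremal} give
\begin{equation}
\label{eq:upper}
\psi(r) \leq 12 \log n + O(\sqrt r).
\end{equation}
This inequality fails for $r = \lfloor \log n \rfloor$, so there is no
$3$-approximation for that value of $r$ or for any larger one.  Thus
\eqref{eq:upper} holds in all cases.  It implies that
$r = O(\log n/\log \log n)$ and that
\begin{equation}
\label{eq:sizes}
2^r \leq q^{o(1)}, \qquad (r+10)! \leq q^{12 + o(1)}.
\end{equation}
Here and below, $o(1)$ tends to $0$ as $n \to \infty$, uniformly in $r$.

We claim that for each $3 \leq k \leq 9$ there is a $k$-approximation $A$
with
\begin{equation}
\label{eq:close}
\| A_j - F_j \| \leq q^{6 + o(1)} \quad \text{for all } j \leq r+k.
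\end{equation}
For $k = 3$ this follows from Lemma~\ref{estimates}.  Let $k \geq 4$,
suppose that $A$ has been found for $k-1$, and now put $R := r+k$.  By
\eqref{eq:layers}, we must replace $A_R$ with an effective solution of
\[
D^r A_R = T := Q_k - \sum_{i=1}^r \binom{r}{i} D^{r-i} A_{R-i}.
\]
The function $T$ is integral.  Applying \eqref{eq:layers} to $F$ and
subtracting, we see that $\| T - D^r F_R \| \leq q^{6+o(1)}$.

To leave room for rounding, let $U := 2^R \sum_{\nu \vdash R} s_\nu$.
There are at most $2^R$ partitions of $R$, and each has
$f^\nu \leq \sqrt{R!}$, so \eqref{eq:sizes} gives
$\|U\| \leq q^{6+o(1)}$.  Hence
\[
\Theta := T - D^r F_R - D^r U \in \Lambda_k
\]
has norm at most $q^{6+o(1)}$.  Regard $\Theta$ as a class function on
$S_k$.  Extend it to a class function on $S_R$ which vanishes on the
classes that miss $S_k$, and let $L \in \Lambda_R$ be the Frobenius
character of the result.  Then $D^r L = \Theta$.  At most $R^k$
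permutations in $S_R$ move $k$ or fewer letters, so
\[
| \langle L, s_\nu \rangle | \leq R^k \, \|\Theta\| \, \frac{f^\nu}{R!}
\leq q^{6+o(1)} \frac{f^\nu}{R!}.
\]
It follows that $\|L\| \leq q^{6+o(1)}$.  Since $2k \geq 8$,
Lemma~\ref{estimates} also shows that
$|\langle L, s_\nu \rangle| \leq \langle F_R, s_\nu \rangle$.

Consequently $B := F_R + U + L$ satisfies $D^r B = T$, and all of its
Schur coefficients are at least $2^R$.  By Lemma~\ref{rounding}, the
function $[B]$ is effective, $D^r [B] = T$, and
$\| [B] - B \| \leq \|U\|$.  Taking $A_R := [B]$ proves the claim.

Let $A$ be the $9$-approximation just constructed.  We treat all of the
remaining depths at once.  Define an integral $G \in \Lambda_N$ by
\[
\langle G, h_\rho \rangle :=
\begin{cases}
\langle A, h_\rho \rangle & \text{if } d(\rho) \leq r+9, \\
\langle [F], h_\rho \rangle & \text{otherwise.}
\end{cases}
\]
Appending $r$ parts equal to $1$ to $\mu \vdash n$ raises its depth by
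$r$.  So $\langle D^r G, h_\mu \rangle$ is
$\langle D^r A, h_\mu \rangle$ if $d(\mu) \leq 9$, and is
$\langle D^r [F], h_\mu \rangle$ otherwise.  In both cases it equals
$\langle Q, h_\mu \rangle$, so $D^r G = Q$.

It remains to show that $\langle G, s_\lambda \rangle \geq 0$ for all
$\lambda$.  If $d(\lambda) \leq r+9$, then
$\langle G, s_\lambda \rangle = \langle A, s_\lambda \rangle \geq 0$ by
Lemma~\ref{rounding}(1).  If $\rho$ has depth $d \leq r+9$, then
$h_{N-d} h_1^d - h_\rho$ is effective, so \eqref{eq:pieri} and
\eqref{eq:close} give
\[
| \langle G - F, h_\rho \rangle | \leq
\sum_{j=0}^d \binom{d}{j} \| A_j - F_j \| \leq q^7.
\]
For every other $\rho$ the left side is at most $\frac12$.  By
Lemma~\ref{rounding}(1) again, we only need to prove that
\begin{equation}
\label{eq:deep}
\langle F, s_\lambda \rangle \geq 2^{d(\lambda)} q^7
\quad \text{whenever } d(\lambda) \geq r+10.
\end{equation}

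Let $j := \min(d(\lambda), \lfloor n/3 \rfloor)$.  The partition
$(N-j, j)$ dominates $\lambda$, so $\lambda'$ dominates
$(2^j, 1^{N-2j})$.  The corresponding monomial symmetric function
therefore occurs in $s_{\lambda'}$.  Evaluating it at $1^q$ gives
\[
\langle F, s_\lambda \rangle \geq
W_j := \frac{1}{q^{r+1}} \cdot \frac{q!}{j! \, (N-2j)! \, (j-r+1)!}.
\]
By \eqref{eq:sizes} and Stirling's formula,
\[
W_{r+10} = (1 + o(1)) \frac{q^{20}}{(r+10)! \, 11!} \geq q^{8 - o(1)},
\qquad W_{\lfloor n/3 \rfloor} = 3^{n - o(n)}.
\]
Thus $W_{r+10} \geq 2^{r+10} q^7$ and
$W_{\lfloor n/3 \rfloor} \geq 2^N q^7$.  The second bound proves
\eqref{eq:deep} when $d(\lambda) \geq \lfloor n/3 \rfloor$.  The ratio
\[
\frac{W_{j+1}}{W_j} = \frac{(N-2j)(N-2j-1)}{(j+1)(j-r+2)}
\]
decreases with $j$, so on the interval
$r+10 \leq j \leq \lfloor n/3 \rfloor$ the minimum of $2^{-j} W_j$ is
attained at an endpoint.  This proves \eqref{eq:deep} in the remaining
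cases, and $G$ is effective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
An extension gives a $3$-approximation.  So for large $n$ the number
$r(n)$ is finite, satisfies \eqref{eq:upper}, and is $o(\log n)$.

Conversely, Theorem~\ref{extremal}(2) and Lemma~\ref{sufficient} provide
a constant $C$ with the following property.  If $n$ is large,
$C \leq r \leq \log n$, and
\[
\psi(r) + C \sqrt r \leq 12 \log n,
\]
then a $3$-approximation exists.  By Theorem~\ref{seven}, the module
$\Park_n$ then extends to $S_{n+r}$.  It follows first that
$r(n) \to \infty$, and then that the displayed inequality fails for
$r = r(n) + 1$.  Since $\psi(r+1) - \psi(r) = O(\log r)$, we conclude
that $\psi(r(n)) \geq 12 \log n - O(\sqrt{r(n)})$.
\end{proof}

\section{Concluding Remarks}
\label{sec:remarks}

We have worked throughout with characters.  This proves that the
extensions exist, but it does not realize them in a natural way, as
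Berget and Rhoades did for $S_{n+1}$ with a space of polynomials.

\begin{problem}
Find an algebraic or geometric model for an action of $S_{n+2}$ on
$\Park_n$.
\end{problem}

Theorem~\ref{seven} characterizes $r(n)$ for large $n$, but it does not
give a closed formula, and we have not computed a value for $n_0$.  By
Theorem~\ref{maintheorem}, each fixed $r$ works for all but finitely many
$n$.  Berget and Rhoades found by computer that $r(5) = 5$.  Together
with Theorem~\ref{twosteps}, this places the answer to the next problem
between $2$ and $5$.

\begin{problem}
What is the minimum of $r(n)$ over all $n$?
\end{problem}

The slow growth of $r(n)$ comes from the small multiplicities of the
representations close to the sign representation.  The Fuss analogues of
$\Park_n$ behave differently.  Fix $\ell \geq 1$ and $m \geq 2$, and now
put $q := \ell + mn$.  The $S_n$-module $V_n^{(\ell,m)}$ of \cite{BR} is
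isomorphic to the permutation module on sequences of nonnegative integers
whose $i$th smallest entry is less than $\ell + m(i-1)$.  By the cycle
lemma, each coset of the diagonal subgroup of $(\ZZ/q\ZZ)^n$ contains
exactly $\ell$ of these sequences.  The sign twist of $V_n^{(\ell,m)}$
therefore has Frobenius character $\ell q^{-1} E_n$.

Every Schur coefficient of $B := \ell q^{-r-1} E_N$ is at least
$q^{-r-1} \binom{q}{N}$, since each $s_{\lambda'}$ contains $m_{1^N}$.
Fix $c < \log 2$ and let $r \leq cn/\log n$.  Then
$\binom{q}{N} \geq 4^{n - o(n)}$, so these coefficients exceed $2^N$ for
large $n$.  By Theorem~\ref{criterion}, the module $V_n^{(\ell,m)}$
extends to $S_{n+r}$ for all such $r$.

\begin{problem}
For fixed $\ell \geq 1$ and $m \geq 2$, find the asymptotics of the
largest $r$ for which $V_n^{(\ell,m)}$ extends to $S_{n+r}$.
\end{problem}

\end{document}
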